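\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[hmargin=3.5cm,vmargin=3.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{summary}{Summary}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{On the Asymptotic Spectrality of the Mathieu-Hill Operator: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we give a short proof of Veliev's criterion for the asymptotic spectrality of the Hill operator with the potential $ae^{-i2\pi x}+be^{i2\pi x}$. Both directions follow from one explicit formula for the norms of the spectral projections, which holds uniformly in the quasimomentum. The same method shows for which $a$ and $b$ there is an essential spectral singularity at infinity.

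Key Words: Mathieu-Hill operator, Spectral projection, Schur complement.

AMS Mathematics Subject Classification: 34L05, 34L20.
\end{abstract}

\section{Introduction}

Let $a,b\in\mathbb{C}$, and let $H$ be the operator in $L_{2}(-\infty,\infty)$ given by
\begin{equation}
-y''+(ae^{-i2\pi x}+be^{i2\pi x})y. \label{expr}
\end{equation}
For real $t$, write $H_{t}$ for the operator in $L_{2}[0,1]$ given by (\ref{expr}) with $y(1)=e^{it}y(0)$ and $y'(1)=e^{it}y'(0)$. Its eigenvalues $\lambda_{n}(t)$, $n\in\mathbb{Z}$, are numbered as in [11]. Of this numbering we use only that each $\lambda_{n}$ is bounded and continuous on $(-\pi,\pi]$, and that $|\lambda_{n}(t)|\to\infty$ uniformly in $t$ as $|n|\to\infty$.

For an algebraically simple eigenvalue $\lambda$ of $H_{t}$ put $d=(\Psi,\Psi^{\ast})$, where $\Psi$ and $\Psi^{\ast}$ are eigenfunctions of norm one of $H_{t}$ and $H_{t}^{\ast}$ for $\lambda$ and $\overline{\lambda}$. Then $|d|^{-1}$ is the norm of the spectral projection of $\lambda$. When $\lambda=\lambda_{n}(t)$ we write $d=d_{n}(t)$.

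\begin{definition}
The operator $H$ is asymptotically spectral if
\[
\liminf_{|n|\to\infty}\ \inf_{t}|d_{n}(t)|>0,
\]
where $t$ runs over the points of $(-\pi,\pi]$ at which $\lambda_{n}(t)$ is simple. Otherwise $H$ has a spectral singularity at infinity.
\end{definition}

This restates the definitions of these two notions in [11]. Gesztesy and Tkachenko [4] characterized the Hill operators that are spectral operators of scalar type. Djakov and Mityagin [3] showed, for $ab\neq0$, that the root functions of $H_{0}$ and $H_{\pi}$ contain Riesz bases exactly when $|a|=|b|$. When all $t$ are considered together, the argument of $ab$ also matters, as the following theorem of Veliev shows (Theorem 1 of [11]; see also [8, 12]). We take $\arg$ in $[0,2\pi)$ and put $\arg0=0$.

\begin{theorem}
\label{main}Let $\alpha=\pi^{-1}\arg(ab)$ and $\mathbb{N}=\{1,2,\dots\}$. Then $H$ is asymptotically spectral, that is, has no spectral singularity at infinity, if and only if $|a|=|b|$ and
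\begin{equation}
\inf_{q,p\in\mathbb{N}}|q\alpha-(2p-1)|\neq0. \label{cond}
\end{equation}
\end{theorem}

The proof in [11] rests on perturbation series from [7] and on estimates of sums over walks from [3]. It locates the multiple eigenvalues, follows a branch of a square root along each spectral curve, and estimates $d_{n}(t)$ separately on four intervals near $t=0$. The argument is then repeated near $t=\pi$, and other asymptotic formulas cover the remaining $t$.

The proof given here, in Sections 2--4, needs none of these steps. We reduce the eigenvalue equation to a $2\times2$ matrix and read $|d|$ from the trace and the norm of its adjugate. The result, Theorem \ref{formula}, is a single formula for all $t$ and all $(a,b)\neq(0,0)$. Theorem \ref{main} then comes down to the fact that the point of a chord nearest to the center of a circle is its midpoint.

The reduction to two Fourier modes is the usual Lyapunov-Schmidt, or Schur complement, method (see [2, 7, 11]). For $a=b$ and $t=0,\pi$, the determinant formula of Lemma \ref{entries}$(a)$ appears in Anahtarci's work on the Mathieu gaps [1, Section 4.2]. Lemma \ref{entries}$(b)$ corresponds to an estimate of [7], and the test value of $t$ in Section 4 is essentially the one used in [11]. We prove everything that we use, except the two textbook facts in Summary 1.

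The same matrix also serves for the second subject of [11], the spectral expansion.

\begin{definition}
The operator $H$ has an essential spectral singularity (ESS) at infinity if $\limsup_{|n|\to\infty}\int_{-\pi}^{\pi}|d_{n}(t)|^{-1}dt=\infty$.
\end{definition}

\begin{theorem}
\label{ess}If $ab\neq0$, then $\int_{-\pi}^{\pi}|d_{n}(t)|^{-1}dt\to2\pi$ as $|n|\to\infty$, so $H$ has no ESS at infinity. If exactly one of $a,b$ is zero, this integral is infinite for all large $|n|$.
\end{theorem}

The absence of ESS at infinity for $ab\neq0$ is Theorem 12 of [11]. The classification of the spectral expansions in that paper is deduced from it and from earlier results, mainly those of [9, 10]; we do not repeat that deduction. Theorem \ref{ess} is proved in Section 5, which is not needed for Theorem \ref{main}.

\section{Preliminary Facts}

If $a=b=0$, then $|d_{n}(t)|=1$ and Theorem \ref{main} is clear. From now on $K:=|a|+|b|>0$.

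\begin{summary}
$(a)$ The eigenvalues of $H_{t}$, with their algebraic multiplicities, are the zeros of $F(\lambda)-2\cos t$, where the Hill discriminant $F$ is entire and nonconstant (see [6, Chapter I]). As $F'$ has countably many zeros, all eigenvalues of $H_{t}$ are simple for $t$ outside a countable set.

$(b)$ Let $D$ be self-adjoint with compact resolvent, and let $\Vert V\Vert\leq K$. The closed disks of radius $K$ about the eigenvalues of $D$ cover the spectrum of $D+V$, and every bounded component of their union contains an eigenvalue of $D+V$ (see [5, Chapter V, \S4]).
\end{summary}

Let $t\equiv\pi(m+s)\pmod{2\pi}$, where $m\geq0$ is an integer and $|s|\leq1/2$. In the orthonormal basis $e^{i\pi(2j-m+s)x}$, $j\in\mathbb{Z}$, the operator $H_{t}$ is the tridiagonal matrix $D+V$, where
\[
D=\operatorname{diag}(\mu_{j}),\qquad\mu_{j}=\pi^{2}(2j-m+s)^{2},\qquad(Vu)_{j}=au_{j+1}+bu_{j-1}.
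\]
We have $\Vert V\Vert\leq K$. The differences
\[
g_{j}:=\mu_{m}-\mu_{j}=4\pi^{2}(m-j)(j+s)
\]
satisfy
\begin{equation}
|g_{j}|\geq2\pi^{2}|j(m-j)|\geq2\pi^{2}(m-1)\qquad(j\neq0,m). \label{gaps}
\end{equation}
Complex conjugation carries $H_{t}^{\ast}$ to $H_{-t}$. Hence replacing $t$ by $-t$ preserves the eigenvalues, their multiplicities and the numbers $|d|$.

\begin{proposition}
\label{loc}$(a)$ Let $\lambda$ be an eigenvalue of $H_{t}$. After replacing $t$ by $-t$ if necessary, one can choose $m$ and $s$ so that $|\lambda-\mu_{m}|\leq K$.

$(b)$ If $m$ is large, then for every $s\in[-1/2,1/2]$ the operator $H_{\pi(m+s)}$ has an eigenvalue $\lambda$ with $|\lambda-\mu_{m}|\leq3K$.
\end{proposition}

\begin{proof}
By Summary 1$(b)$, $\lambda$ is within $K$ of some $(2\pi k+t)^{2}$. Writing $|2\pi k+t|=\pi(m+s)$ gives $(a)$. By (\ref{gaps}), the component containing $\mu_{m}$ consists of the disk about $\mu_{m}$ and possibly the disk about $\mu_{0}$. This gives $(b)$.
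\end{proof}

\section{On the Projections of $H_{t}$}

In this section $|s|\leq1/2$ and $|\lambda-\mu_{m}|\leq C$, where $C$ is any fixed constant and $m$ is large. All estimates are uniform in $s$ and $\lambda$. Until the end of the proof of Lemma \ref{entries}, $s$ may be complex and $\lambda$ need not be an eigenvalue. By (\ref{gaps}),
\begin{equation}
|\lambda-\mu_{j}|\geq|j(m-j)|\geq m-1\qquad(j\neq0,m). \label{far}
\end{equation}
Let $P$ be the projection onto the coordinates $0$ and $m$, and let $Q=I-P$. Let $R$ be the diagonal matrix with entries $(\lambda-\mu_{j})^{-1}$ for $j\neq0,m$ and zero for $j=0,m$. Put
\[
G=R(I-VR)^{-1}=(I-RV)^{-1}R,\qquad M=P(D+VGV)P.
\]
Then $\Vert G\Vert=O(m^{-1})$, and $G$ inverts $Q(\lambda-D-V)Q$ on the range of $Q$. We regard $M$ as a $2\times2$ matrix with the indices $0,m$.

\begin{lemma}
\label{entries}$(a)$ We have $M_{0m}=a^{m}/\Delta$ and $M_{m0}=b^{m}/\Delta$, where
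\[
\Delta=g_{1}g_{2}\cdots g_{m-1}\left(1+O(m^{-1}\ln m)\right).
\]

$(b)$ Replacing $s$ by $-s$ interchanges $M_{00}$ and $M_{mm}$ and preserves the other two entries. Moreover, $M_{mm}-M_{00}=g_{0}(1+O(m^{-2}))$.
\end{lemma}

\begin{proof}
$(a)$ The matrix $Q(\lambda-D-V)Q$ splits into the blocks $j<0$, $0<j<m$ and $j>m$. Let $\Delta$ be the determinant of the middle block. The minors of its two off-diagonal corners are triangular, so Cramer's rule gives
\[
M_{0m}=a^{2}G_{1,m-1}=a^{m}/\Delta,\qquad M_{m0}=b^{2}G_{m-1,1}=b^{m}/\Delta.
\]
By Gaussian elimination $\Delta=r_{1}\cdots r_{m-1}$, where $r_{1}=\lambda-\mu_{1}$ and $r_{j}=\lambda-\mu_{j}-ab/r_{j-1}$. Induction and (\ref{far}) give $|r_{j}|\geq1$, whence $r_{j}=g_{j}+O(1)$. It remains to note that $\sum_{j=1}^{m-1}|g_{j}|^{-1}=O(m^{-1}\ln m)$ by (\ref{gaps}).

$(b)$ Let a tilde denote the replacement of $s$ by $-s$. Then $\widetilde{\mu}_{j}=\mu_{m-j}$, so (\ref{far}) holds for $\widetilde{\mu}_{j}$ too. The reflection $(X_{jk})\mapsto(X_{m-k,m-j})$ reverses products, fixes $V$ and $P$, and takes $D,R$ to $\widetilde{D},\widetilde{R}$. Hence it takes $G,M$ to $\widetilde{G},\widetilde{M}$. This proves the first assertion and shows that
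\[
M_{mm}-M_{00}=g_{0}+\bigl(V(\widetilde{G}-G)V\bigr)_{00}.
\]
For $j\neq0,m$ we have $|\widetilde{\mu}_{j}-\mu_{j}|=4\pi^{2}|s||2j-m|\leq8\pi^{2}|s||j(m-j)|$. Thus $\Vert(\widetilde{D}-D)R\Vert\leq8\pi^{2}|s|$ by (\ref{far}), and the resolvent identity yields
\[
\Vert\widetilde{G}-G\Vert=\Vert\widetilde{G}(\widetilde{D}-D)G\Vert=O(|s|m^{-1}).
\]
Since $g_{0}=4\pi^{2}ms$, the lemma follows.
\end{proof}

For real $s$ define the real numbers
\begin{equation}
\rho_{m}(s)=\frac{1}{2}g_{0}g_{1}\cdots g_{m-1},\qquad\theta_{m}(s)=\frac{2|\rho_{m}(s)^{2}+(ab)^{m}|}{2\rho_{m}(s)^{2}+|a|^{2m}+|b|^{2m}}. \label{theta}
\end{equation}

\begin{theorem}
\label{formula}If $s\in[-1/2,1/2]$ and $\lambda$ is a simple eigenvalue of $H_{\pi(m+s)}$ with $|\lambda-\mu_{m}|\leq3K$, then
\begin{equation}
|d|^{2}=\frac{2\theta_{m}(s)}{1+\theta_{m}(s)}+O(m^{-1}\ln m). \label{key}
\end{equation}
\end{theorem}

\begin{proof}
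Let $u$ and $\overline{v}$ be the coordinate columns of $\Psi$ and $\Psi^{\ast}$. Then $(D+V)u=\lambda u$, $v^{T}(D+V)=\lambda v^{T}$ and $d=v^{T}u$. Put $x=Pu$ and $y=Pv$. The equations with $j\neq0,m$ give $Qu=GVx$ and $v^{T}Q=y^{T}VG$. Hence $\Vert x\Vert$ and $\Vert y\Vert$ are $1+O(m^{-2})$, and
\begin{equation}
d=y^{T}(I+VG^{2}V)x=y^{T}x+O(m^{-2}). \label{d}
\end{equation}
As $PVP=0$, the remaining equations read $Mx=\lambda x$ and $y^{T}M=\lambda y^{T}$.

Put $z=\frac{1}{2}\Delta(M_{mm}-M_{00})$ and $\zeta=\Delta(\lambda-\frac{1}{2}\operatorname{tr}M)$. By Lemma \ref{entries}, we have $z=\rho_{m}(s)(1+O(m^{-1}\ln m))$, and the adjugate of $\Delta(\lambda-M)$ is
\[
A=\begin{pmatrix}\zeta-z&a^{m}\\ b^{m}&\zeta+z\end{pmatrix}.
\]
The matrix $\lambda-M$ is singular and nonzero. Therefore $\zeta^{2}=z^{2}+(ab)^{m}$, and $A$ is a nonzero multiple of $xy^{T}$. Writing $\Vert\cdot\Vert_{2}$ for the Hilbert-Schmidt norm, we obtain
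\[
\frac{|y^{T}x|^{2}}{\Vert x\Vert^{2}\Vert y\Vert^{2}}=\frac{|\operatorname{tr}A|^{2}}{\Vert A\Vert_{2}^{2}}=\frac{4|\zeta|^{2}}{2|\zeta|^{2}+2|z|^{2}+|a|^{2m}+|b|^{2m}}=\frac{2\theta}{1+\theta},
\]
where
\[
\theta=\frac{2|z^{2}+(ab)^{m}|}{2|z|^{2}+|a|^{2m}+|b|^{2m}}\in[0,1].
\]
Replacing $z$ by $\rho_{m}(s)$ changes the numerator and the denominator of $\theta$ by $O(\rho_{m}(s)^{2}m^{-1}\ln m)$, and the new denominator exceeds $2\rho_{m}(s)^{2}$. So $\theta=\theta_{m}(s)+O(m^{-1}\ln m)$, and (\ref{key}) follows from (\ref{d}).
\end{proof}

\section{On the Asymptotic Spectrality of $H$}

\begin{proof}[The proof of Theorem \ref{main}]
Let $\omega=e^{i\pi\alpha}$, so that $ab=|ab|\omega$. Put $\kappa=\frac{1}{2}\inf_{q\in\mathbb{N}}|1+\omega^{q}|$ if $|a|=|b|$, and $\kappa=0$ otherwise. Since $\alpha\geq0$, condition (\ref{cond}) says that the powers of $\omega$ stay away from $-1$. Thus the two conditions of the theorem together mean $\kappa>0$, and it is enough to prove that
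\begin{equation}
\liminf_{|n|\to\infty}\ \inf_{t}|d_{n}(t)|^{2}=\frac{2\kappa}{1+\kappa}. \label{limit}
\end{equation}

For the inequality $\geq$ we may assume that $|a|=|b|$. Then
\[
\theta_{m}(s)=\left|\frac{h+\omega^{m}}{h+1}\right|,\qquad h=\frac{\rho_{m}(s)^{2}}{|a|^{2m}}\geq0.
\]
This is the modulus of a point on the chord of the unit circle from $\omega^{m}$ to $1$. Hence $\theta_{m}(s)\geq\frac{1}{2}|1+\omega^{m}|\geq\kappa$, and the inequality follows from Proposition \ref{loc}$(a)$ and (\ref{key}).

For the inequality $\leq$, note that $\rho_{m}(0)=0$ and $\rho_{m}(1/2)\geq m!$. So for large $m$ there is $s_{m}\in[0,1/2)$ with $\rho_{m}(s_{m})^{2}=|ab|^{m}$, and then
\[
\theta_{m}(s_{m})=\frac{2|ab|^{m}\,|1+\omega^{m}|}{(|a|^{m}+|b|^{m})^{2}}.
\]
This tends to $0$ if $|a|\neq|b|$, and equals $\frac{1}{2}|1+\omega^{m}|$ if $|a|=|b|$. The sequence $\omega^{m}$ is either periodic or dense in the unit circle, so in both cases $\liminf\theta_{m}(s_{m})=\kappa$. By Summary 1$(a)$ we can move $s_{m}$ slightly, changing $\theta_{m}(s_{m})$ by less than $1/m$, so that all eigenvalues of $H_{\pi(m+s_{m})}$ are simple. Applying (\ref{key}) to the eigenvalues given by Proposition \ref{loc}$(b)$, which tend to infinity with $m$, completes the proof of (\ref{limit}).
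\end{proof}

\begin{remark}
Condition (\ref{cond}) holds exactly when $\omega$ is a root of unity of odd order $l$. If also $|a|=|b|$, then $\kappa=\sin\frac{\pi}{2l}$, and (\ref{limit}) gives the exact asymptotic bound for the projections:
\[
\limsup_{|n|\to\infty}\ \sup_{t}|d_{n}(t)|^{-2}=\frac{1}{2}+\frac{1}{2\sin\frac{\pi}{2l}}.
\]
\end{remark}

\section{On the Essential Spectral Singularity at Infinity}

To integrate $|d|^{-1}$ we need a formula with a relative error. Let $f=\det(\lambda-M)$; subscripts on $f$ will denote partial derivatives. In the proof of Theorem \ref{formula} we saw that the adjugate of $\lambda-M$ is $\gamma xy^{T}$ with $\gamma\neq0$. Since $\partial G/\partial\lambda=-G^{2}$, Jacobi's formula for the derivative of a determinant and (\ref{d}) give $f_{\lambda}=\gamma d$. Also $|\gamma|\Vert x\Vert\Vert y\Vert=\Vert\lambda-M\Vert_{2}$. So under the assumptions of Theorem \ref{formula},
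\begin{equation}
|d|^{-1}=\frac{\Vert\lambda-M\Vert_{2}}{|f_{\lambda}|}\left(1+O(m^{-2})\right). \label{rel}
\end{equation}

Put $\xi=\lambda-\pi^{2}m^{2}$ and $\tau=g_{0}/2=2\pi^{2}ms$. On any fixed ball of complex $(\xi,\tau)$, the matrix $M$ is analytic for large $m$, and
\begin{equation}
M-\pi^{2}m^{2}=\operatorname{diag}(-\tau,\tau)+O(m^{-1}). \label{small}
\end{equation}
By Cauchy's inequalities, estimates of this kind may be differentiated. In the next lemma we expand about a critical point, as is done for the Hill discriminant in Lemma 5 of [11].

\begin{lemma}
\label{crit}Let $ab\neq0$ and $E_{m}=(ab)^{m}\left((2\pi)^{m-1}(m-1)!\right)^{-4}$. There are numbers $w_{m}=-E_{m}(1+o(1))$ such that
\begin{equation}
f_{\lambda}^{2}=4(\tau^{2}-w_{m})\left(1+O(m^{-1})\right) \label{der}
\end{equation}
at all zeros of $f$ with $|\xi|\leq2$ and $|\tau|\leq1$.
\end{lemma}

\begin{proof}
By Lemma \ref{entries}$(b)$, $f$ is even in $\tau$, so it is an analytic function of $\xi$ and $w=\tau^{2}$. By (\ref{small}), $f=\xi^{2}-w+O(m^{-1})$. For $|\xi|\leq3$, Rouch\'{e}'s theorem shows that $f$ has exactly one zero $w=\phi(\xi)$ in $|w|<10$. The function $\phi$ is analytic and $\phi(\xi)=\xi^{2}+O(m^{-1})$. Hence $\phi''=2+O(m^{-1})$ for $|\xi|\leq2$, and $\phi'$ has a zero $\xi_{m}$ in $|\xi|<1$. Put $w_{m}=\phi(\xi_{m})$. Integrating $\phi''$ from $\xi_{m}$, we get for $|\xi|\leq2$
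\[
\phi'(\xi)=(2+O(m^{-1}))(\xi-\xi_{m}),\qquad\phi(\xi)-w_{m}=(1+O(m^{-1}))(\xi-\xi_{m})^{2}.
\]
On the curve $w=\phi(\xi)$ we have $f_{\lambda}=-f_{w}\phi'$ and $f_{w}=-1+O(m^{-1})$. This proves (\ref{der}).

To find $w_{m}$, take $\tau=0$. By Lemma \ref{entries},
\[
f=(\lambda-M_{00})^{2}-E,\qquad E=(ab)^{m}\Delta^{-2}=E_{m}(1+o(1))
\]
for $|\xi|\leq3$. Differentiating gives $f_{\lambda}=(2+O(m^{-1}))(\lambda-M_{00})+O(|E_{m}|)$ for $|\xi|\leq2$. By Rouch\'{e}'s theorem $f$ has a zero in $|\xi|<1$. At this zero $(\lambda-M_{00})^{2}=E$, and so $f_{\lambda}^{2}=4E_{m}(1+o(1))$. Comparison with (\ref{der}) gives $w_{m}=-E_{m}(1+o(1))$.
\end{proof}

\begin{proof}[The proof of Theorem \ref{ess}]
Let $|n|$ be large, and let $J$ be one of the four open intervals into which $0$ and $\pm\pi/2$ divide $(-\pi,\pi)$. For $t\in J$ choose $m$ and $s$ for $\lambda=\lambda_{n}(t)$ by Proposition \ref{loc}$(a)$. Then the parity of $m$ is fixed and $|\tau|=2\pi m\operatorname{dist}(t,\pi\mathbb{Z})$. For large $m$ of one parity, the closed $K$-neighborhoods of the intervals $[\pi^{2}(m-\frac{1}{2})^{2},\pi^{2}(m+\frac{1}{2})^{2}]$ are disjoint. As $\lambda_{n}$ is continuous, $m$ is constant on $J$.

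Let $ab\neq0$. Where $|\tau|\geq1$ we have $|\rho_{m}(s)|\geq(m-1)^{m-1}$, so $|d_{n}(t)|\to1$ uniformly by (\ref{theta}) and (\ref{key}). Where $|\tau|<1$, the number $\xi$ is an eigenvalue of the matrix (\ref{small}), so $|\xi|<2$ and $\Vert\lambda-M\Vert_{2}=O(|\tau|+m^{-1})$. Put $\varepsilon=|w_{m}|^{1/2}$. Then $0<\varepsilon<1$, $\ln(1/\varepsilon)=O(m\ln m)$ and $|\tau^{2}-w_{m}|\geq|\tau^{2}-\varepsilon^{2}|$. By (\ref{rel}) and (\ref{der}), the integral of $|d_{n}|^{-1}$ over this part of $J$ is at most a constant times
\[
\frac{1}{m}\int_{0}^{1}\frac{\tau+m^{-1}}{\sqrt{|\tau^{2}-\varepsilon^{2}|}}\,d\tau\leq\frac{2}{m}+\frac{1}{m^{2}}\left(\frac{\pi}{2}+\ln\frac{2}{\varepsilon}\right)=O(m^{-1}\ln m).
\]
Hence the integral over each $J$ tends to $\pi/2$.

Now let exactly one of $a,b$ be zero. Then $VGV$ is strictly triangular, so $f=(\lambda-\mu_{0})(\lambda-\mu_{m})$ and $|f_{\lambda}|=2|\tau|$ at the eigenvalue. By Lemma \ref{entries}$(a)$ we have $\Vert\lambda-M\Vert_{2}\geq K^{m}/|\Delta|$, and $\Delta$ is bounded for fixed $m$. So (\ref{rel}) gives $|d_{n}(t)|^{-1}\geq c_{n}/t$ almost everywhere on $(0,\pi/2)$, with some $c_{n}>0$, and the integral diverges.
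\end{proof}

\end{document}
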